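# A short proof of the Cuny–Merlevède almost sure invariance principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Cuny and Merlevède, the almost sure invariance principle with rates for unbounded observables of uniformly expanding maps. The only dynamical input is the classical spectral gap on functions of bounded variation, and the probabilistic tools are all in textbooks. One argument treats both the map and its associated Markov chain. The same coupling also proves their theorem on reverse martingales, without its bounded-variance assumption.

## 1. Introduction

### The theorems

Let $T:[0,1]\to[0,1]$ be uniformly expanding in the sense of [CM]. That is, $T$ belongs to Broise's class $\mathcal C$ [Br] and has a unique absolutely continuous invariant probability $\nu$, the system $(T,\nu)$ is mixing, and the density $\varphi$ of $\nu$ is such that $\mathbf 1_{\varphi>0}/\varphi$ has bounded variation. Let $K$ be the Markov kernel defined by $\nu(f\cdot g\circ T)=\nu(Kf\cdot g)$.

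Consider the functions that are monotone on some interval, vanish elsewhere, and have $L^p(\nu)$-norm at most $M$. Their closed absolutely convex hull in $L^p(\nu)$ is denoted $\mathrm{Mon}_p^c(M,\nu)$. The main theorem of [CM] (Theorem 3.4 in the arXiv numbering) is the following.

**Theorem 1.** *Let $2<p\le4$, $f\in\mathrm{Mon}^c_p(M,\nu)$ and $\bar f=f-\nu(f)$. The series*
$$\sigma^2=\nu(\bar f^2)+2\sum_{k\ge1}\nu(\bar f\cdot f\circ T^k)$$
*converges absolutely to a nonnegative number. Let $(X_i)_{i\ge1}$ be either*

1. *$X_i=\bar f(Y_i)$, where $(Y_i)$ is the stationary Markov chain with kernel $K$ and marginal $\nu$; or*
2. *$X_i=\bar f\circ T^{i-1}$ on $([0,1],\nu)$.*

*On an enlarged probability space there are i.i.d. $\mathcal N(0,\sigma^2)$ variables $Z_i$ such that, almost surely,*
$$\max_{k\le n}\Big|\sum_{i=1}^k(X_i-Z_i)\Big|=\begin{cases}o\big(n^{1/p}(\log n)^{1-2/p}\big),&2<p<4,\\[2pt] O\big(n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4}\big),&p=4.\end{cases}$$

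We also prove the result that gives [CM] its title (Theorem 2.3 there, where $\sup_n\mathbb EX_n^2<\infty$ is assumed in addition).

**Theorem 2.** *Let $(X_n)_{n\ge1}$ be square integrable and adapted to a nonincreasing filtration $(\mathcal G_n)$, with $\mathbb E(X_n\mid\mathcal G_{n+1})=0$ and $\sigma_n^2:=\sum_{k\le n}\mathbb EX_k^2\to\infty$. Let $a_n>0$ be such that $a_n$ and $a_n/\sigma_n$ are nondecreasing and $a_n/\sigma_n^2$ is nonincreasing. Suppose that, for some $r\in[1,2]$,*
$$\sum_{k\le n}\big(\mathbb E(X_k^2\mid\mathcal G_{k+1})-\mathbb EX_k^2\big)=o(a_n)\ \text{ a.s.},\qquad \sum_n a_n^{-r}\,\mathbb E|X_n|^{2r}<\infty .$$
*On an enlarged probability space there are independent $Z_n\sim\mathcal N(0,\mathbb EX_n^2)$ such that, almost surely,*
$$\max_{k\le n}\Big|\sum_{i=1}^k(X_i-Z_i)\Big|=o(b_n),\qquad b_n^2=a_n\big(|\log(\sigma_n^2/a_n)|+\log\log a_n\big).$$

### Previous work

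The only proofs I know of these theorems at full strength are those of [CM].

There, Theorem 2 is obtained from the Scott–Huggins embedding of a weighted tail series, using Brownian time inversion, the Hanson–Russo increment theorem and Abel summation. Theorem 1 is first proved for the chain, through a theorem on $\phi$-dependent sequences, and the estimates are then transferred to the map. That proof also relies on:

- Shao's strong approximation theorem;
- maximal inequalities of Peligrad–Utev and Merlevède–Peligrad;
- martingale approximation estimates of Dedecker–Doukhan–Merlevède;
- covariance and compactness lemmas from [DGM];
- for $p=4$, a law of the iterated logarithm under projective conditions.

Related results have different hypotheses or rates. The case $p=2$ is in [DGM]. For $2<p<3$, Merlevède and Rio [MR] obtain a smaller power of the logarithm, under an integrability condition stronger than $L^p$. Gouëzel's spectral method [Go] gives error exponents above $p/(4p-4)$. Much better rates are known for Hölder observables (see [CDKM]), but those results do not cover $\mathrm{Mon}^c_p$.

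### What is new

The rates are those of [CM]. The contribution is the proof, which uses none of the results just listed. It rests on two observations.

1. **No reverse embedding is needed** (Section 2). Run the ordinary Skorokhod embedding from left to right inside each block of indices. The Brownian motions of different blocks are automatically independent, whether the blocks go to $+\infty$ or to $-\infty$.
2. **One norm replaces all the dependence estimates** (Section 3). It measures the $L^1$ distance to balls of $BV$. Convex hulls, squares, truncation and the Poisson equation are each handled in a few lines.

Several ingredients are borrowed. The truncation levels are those of [CM]. The martingale–coboundary decomposition is Gordin's [Gor], and applying it a second time, to the conditional variance, is the idea of [KKM], where Hölder observables are treated. Making Gaussian blocks independent by conditioning on the future appears, with other couplings, in [MR] and [CDM]. The norm is an approximation-space norm in the sense of Peetre and Sparr [BL, Ch. 7], though no interpolation theorem is used. The supermartingale used for $p=4$ is from [BT].

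The companion results of [CM] under polynomial dependence conditions are not treated here.

### Standard facts used

The letter $C$ denotes constants that may change from line to line.

**Spectral gap.** Let $\|g\|_{BV}$ be the infimum of $\sup|\tilde g|+\operatorname{var}\tilde g$ over the $\nu$-versions $\tilde g$ of $g$, where $\operatorname{var}$ is total variation. Then $\|g\|_\infty\le\|g\|_{BV}$ and $\|g^2\|_{BV}\le\|g\|_{BV}^2$. There is $\rho\in(0,1)$ such that
$$\|K^ng-\nu(g)\|_{BV}\le C\rho^n\|g\|_{BV}\qquad(n\ge0).\tag{1}$$
This follows from the classical estimate $\operatorname{var}K^ng\le C\rho^n\operatorname{var}g$ ([Br, Prop. 4.11], [DP, §6.3]), since a function of mean zero is bounded by its variation. The same estimate is the dynamical input of [CM].

**Skorokhod's embedding of one law** [Ka, Ch. 14]. Let $\mu$ be a centred law on $\mathbb R$. There is a law for a pair $\alpha\le0\le\beta$, depending measurably on $\mu$, with the following property. If $W$ is an independent Brownian motion and $\tau$ is its hitting time of $\{\alpha,\beta\}$, then
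$$W(\tau)\sim\mu,\qquad \mathbb E\tau=\int x^2\,d\mu,\qquad \mathbb E\tau^r\le C\int|x|^{2r}\,d\mu\quad(1\le r\le2).\tag{2}$$
The last bound follows from the Burkholder–Davis–Gundy and Doob inequalities. We write $Q_\mu$ for the law of $(W,\tau)$.

**Transfer** [Ka, Lemma 3.22 and Thm. 6.10]. Let $(\xi,\eta)$ be a random pair with values in Polish spaces. There is a measurable map $\Psi$, depending only on its law, such that $(\xi',\Psi(\xi',U))$ has the law of $(\xi,\eta)$ whenever $\xi'$ has the law of $\xi$ and $U$ is an independent uniform variable. In particular, a coupling built for a copy of a process can be moved to an enlargement of the original space.

## 2. The coupling

Let $I_1,I_2,\dots$ be disjoint finite intervals of $\mathbb Z$, **placed in any order**. For a sequence $x=(x_i)$, put
$$[x]_j=\max\Big\{\Big|\sum_{i\in J}x_i\Big| : J\text{ a subinterval of }I_j\Big\}.$$
This seminorm does not depend on the direction of time. It is at most twice the largest absolute partial sum from the left end of $I_j$. So for martingale differences $\xi_i$, the Burkholder and Doob inequalities give
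$$\mathbb E\,[\xi]_j^r\le C\sum_{i\in I_j}\mathbb E|\xi_i|^r\qquad(1\le r\le2).\tag{3}$$
We will use repeatedly that $\sum_j h_j^{-r}\,\mathbb E[x]_j^r<\infty$ implies $[x]_j=o(h_j)$ a.s.

Let $(\mathcal F_i)_{i\in\mathbb Z}$ be a nondecreasing filtration. For $i\in\bigcup_jI_j$, let $e_i\in L^2(\mathcal F_i)$ satisfy $\mathbb E(e_i\mid\mathcal F_{i-1})=0$. Put $s_i=\|e_i\|_2$ and $V_j=\sum_{i\in I_j}s_i^2$. Adjoin i.i.d. uniform variables $(U_i)_{i\in\mathbb Z}$, independent of everything else, and set $\mathcal H_i=\mathcal F_i\vee\sigma(U_k:k\le i)$.

**Proposition 3.** *There are $\mathcal H_i$-measurable variables $\tau_i\ge0$ and, on an enlarged space, i.i.d. standard normal variables $\zeta_i$ with the following properties.*

**(i)** *$\mathbb E(\tau_i\mid\mathcal H_{i-1})=\mathbb E(e_i^2\mid\mathcal F_{i-1})$, and $\mathbb E\tau_i^r\le C\,\mathbb E|e_i|^{2r}$ for $1\le r\le2$.*

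**(ii)** *Let $h_j>0$ be constants and $\ell_j=\log\big(j(1+V_j/h_j)\big)$. If $[\tau-s^2]_j=O(h_j)$ a.s., then*
$$[e-s\zeta]_j=O\big(\sqrt{h_j\ell_j}\big)\quad\text{a.s.}$$
*The same implication holds with $o$ in place of $O$.*

**Proof.** *Embedding one term.* Let $\mu_i$ be the conditional law of $e_i$ given $\mathcal F_{i-1}$. On an auxiliary space, draw $\mu$ distributed as $\mu_i$, and then $(W,\tau)$ with law $Q_\mu$. The pair $(\mu,W(\tau))$ has the law of $(\mu_i,e_i)$. Transfer therefore gives
$$(W_i,\tau_i)=\Psi_i(\mu_i,e_i,U_i)\quad\text{with}\quad W_i(\tau_i)=e_i\ \text{ a.s.},\tag{4}$$
where $\Psi_i$ depends only on the law of $\mu_i$.

Given $\mathcal H_{i-1}$, the pair $(e_i,U_i)$ has law $\mu_i\otimes\mathrm{Leb}$. Hence the conditional law of $(W_i,\tau_i)$ given $\mathcal H_{i-1}$ is the same as given $\mu_i$, namely $Q_{\mu_i}$. Now (i) follows from (2).

*Embedding one block.* If $I_j=\{k,\dots,l\}$, define $B_l=W_l$ and
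$$B_i(t)=W_i(t\wedge\tau_i)+B_{i+1}\big((t-\tau_i)^+\big)\qquad(k\le i<l).$$
We claim that $B_i$ is a Brownian motion independent of $\mathcal H_{i-1}$. This is clear for $i=l$. Suppose it holds for $i+1$. Since $(W_i,\tau_i)$ is $\mathcal H_i$-measurable, the conditional law of $((W_i,\tau_i),B_{i+1})$ given $\mathcal H_{i-1}$ is the product of $Q_{\mu_i}$ and Wiener measure. The strong Markov property then gives the claim for $i$.

Put $B^j=B_k$. By construction,
$$e_k+\dots+e_m=B^j(\tau_k+\dots+\tau_m)\qquad(m\in I_j).$$
Moreover, $B^j$ is $\mathcal H_l$-measurable and independent of $\mathcal H_{k-1}$. Listing any finite set of blocks from left to right shows that $B^1,B^2,\dots$ are independent. We can therefore define i.i.d. standard normal variables $\zeta_i$ by
$$s_k\zeta_k+\dots+s_m\zeta_m=B^j(s_k^2+\dots+s_m^2)\qquad(m\in I_j),$$
taking a new independent standard normal variable whenever $s_i=0$.

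*Comparing the two clocks.* For $h>0$, let $\omega_j(h)$ be the supremum of $|B^j(t)-B^j(t')|$ over $t,t'\ge0$ with $t\le V_j$ and $|t-t'|\le h$. Each such pair lies in an interval $[mh,(m+2)h]$ with $m$ an integer and $0\le m\le V_j/h$. The bound $\mathbb P(\sup_{t\le2h}|W(t)|>y)\le2e^{-y^2/(4h)}$ thus gives
$$\mathbb P(\omega_j(h)>x)\le2(1+V_j/h)\,e^{-x^2/(16h)}.$$
For $h=\varepsilon h_j$ and $x^2=32\varepsilon h_j\ell_j$, the right side is at most $2(1+1/\varepsilon)j^{-2}$. By Borel–Cantelli, almost surely, for each rational $\varepsilon>0$ and all large $j$,
$$[\tau-s^2]_j\le\varepsilon h_j\quad\Longrightarrow\quad[e-s\zeta]_j\le2\,\omega_j(\varepsilon h_j)\le12\sqrt{\varepsilon h_j\ell_j}.$$
Taking $\varepsilon$ large or small gives the two forms of (ii). ∎

## 3. The norm

For $g\in L^1(\nu)$, $t>0$ and $2\le q\le4$, define
$$\delta(t,g)=\inf\{\|g-b\|_1:\|b\|_{BV}\le t\},\qquad N_q(g)=\Big(\int_0^\infty t^{q-2}\,\delta(t,g)\,dt\Big)^{1/q}\in[0,\infty].$$
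The function $\delta$ is nonincreasing in $t$. As a function of $g$ it is even, convex and $1$-Lipschitz on $L^1$. Also $\delta(\lambda t,\lambda g)=\lambda\delta(t,g)$ for $\lambda>0$.

Consequently $N_q$ is homogeneous and has a convex unit ball, so it satisfies the triangle inequality. By Fatou's lemma it is lower semicontinuous on $L^1$.

**Lemma 4.**

**(a)** *$\|g\|_q\le CN_q(g)$. If $g\in\mathrm{Mon}^c_q(M,\nu)$, then $N_q(g)\le CM$.*

**(b)** *If $N_4(g)<\infty$, then $N_2(g^2)\le CN_4(g)^2$.*

**(c)** *If $N_q(g)<\infty$, the series $Gg=\sum_{n\ge0}(K^ng-\nu(g))$ converges absolutely in $L^q$, and*
$$Gg-KGg=g-\nu(g),\qquad N_q(Gg)+N_q(Kg)\le CN_q(g).$$

**(d)** *For each $c>0$ there is a function $g_c$ with*
$$N_4(g_c)^4\le3\int_0^ct^2\,\delta(t,g)\,dt,\qquad N_2(g-g_c)^2\le8\int_{c/2}^\infty\delta(t,g)\,dt.$$

**Proof.** (a) Since $\|b\|_\infty\le\|b\|_{BV}$, we have $\delta(t,g)\ge\nu((|g|-t)^+)$. The first claim follows from
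$$\int_0^\infty t^{q-2}\,\nu((|g|-t)^+)\,dt=\frac{\|g\|_q^q}{q(q-1)}.$$
If $g$ is monotone on an interval and zero elsewhere, then $\max(-t,\min(g,t))$ has $BV$-norm at most $5t$. So $\delta(5t,g)\le\nu((|g|-t)^+)$, and $N_q(g)\le C\|g\|_q$. The set $\{N_q\le CM\}$ is closed and absolutely convex, so it contains $\mathrm{Mon}_q^c(M,\nu)$.

(b) If $\|b\|_{BV}\le t$, then $\|b^2\|_{BV}\le t^2$ and $|g^2-b^2|\le2t|g-b|+g^2\mathbf 1_{|g|>t}$. Hence
$$N_2(g^2)^2=\int_0^\infty2t\,\delta(t^2,g^2)\,dt\le4N_4(g)^4+\|g\|_4^4,$$
and (a) applies.

(c) The operator $g\mapsto K^ng-\nu(g)$ has norm at most $2$ on $L^1$. By (1), it has norm at most $C\rho^n$ on $BV$. Thus $\delta(C\rho^nt,K^ng-\nu(g))\le2\delta(t,g)$, and a change of variable gives
$$N_q(K^ng-\nu(g))^q\le2(C\rho^n)^{q-1}N_q(g)^q.$$
Take $q$-th roots and sum over $n$. With (a) and lower semicontinuity, this gives the claims about $Gg$. The bound for $Kg$ follows from the case $n=1$, since $N_q(1)<\infty$ and $|\nu(g)|\le CN_q(g)$.

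(d) Choose $g_c$ with $\delta(c,g_c)=0$ and $\|g-g_c\|_1\le2\delta(c,g)$. To do so, take a near-minimizer if $\delta(c,g)>0$, and $g_c=g$ otherwise.

For $t<c$ we have $\delta(t,g_c)\le3\delta(t,g)$ and $\delta(2t,g-g_c)\le2\delta(c,g)$. For $t\ge c$ we have $\delta(t,g_c)=0$, and hence $\delta(2t,g-g_c)\le\delta(t,g)$. Integrate these bounds, using $c\,\delta(c,g)\le2\int_{c/2}^c\delta(t,g)\,dt$. ∎

## 4. Proof of Theorem 1

### Both time directions at once

Let $(Y_i)_{i\in\mathbb Z}$ be the two-sided stationary chain, and put $X_i=\bar f(Y_i)$ for $i\in\mathbb Z$. By the definition of $K$, the pair $(Y_i,Y_{i+1})$ has the law of $(Tx,x)$ with $x\sim\nu$. So $Y_i=TY_{i+1}$ a.s., and $(Y_{-1},Y_{-2},\dots)$ is the $T$-orbit of a point with law $\nu$.

Thus item 1 concerns $X_1,X_2,\dots$, and item 2 concerns $X_{-1},X_{-2},\dots$. Fix the corresponding sign and take
$$I_j=\pm\{2^{j-1},\dots,2^j-1\}.$$
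It suffices to find i.i.d. standard normal variables $\zeta_i$ such that, almost surely,
$$[X-\sigma\zeta]_j=\begin{cases}o\big(2^{j/p}j^{1-2/p}\big),&2<p<4,\\[2pt] O\big(2^{j/4}j^{1/2}(\log j)^{1/4}\big),&p=4.\end{cases}\tag{5}$$
Indeed, with $Z_i=\sigma\zeta_{\pm i}$, the maximum in the theorem is at most $\sum_{j:\,2^{j-1}\le n}[X-\sigma\zeta]_j$, and the rates in (5) grow geometrically.

### The martingale

Let $\mathcal F_i=\sigma(Y_k:k\le i+1)$. For $g\in L^2(\nu)$, put
$$d_i(g)=g(Y_{i+1})-Kg(Y_i).$$
These are martingale differences for $(\mathcal F_i)$, with $\|d_i(g)\|_q\le2\|g\|_q$. When $N_2(g)<\infty$, Lemma 4(c) gives Gordin's decomposition
$$g(Y_i)-\nu(g)=d_i(Gg)+Gg(Y_i)-Gg(Y_{i+1}),\tag{6}$$
and likewise when $N_p(g)<\infty$. By Borel–Cantelli,
$$g\in L^q(\nu)\quad\Longrightarrow\quad g(Y_i)=o(|i|^{1/q})\ \text{ a.s. as }|i|\to\infty.\tag{7}$$

Let $u=Gf$. By Lemma 4(a) and (c), $N_p(u)<\infty$ and $u\in L^p$. So (6) and (7) give
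$$[X-d(u)]_j=o(2^{j/p})\quad\text{a.s.}\tag{8}$$
Since $u-Ku=\bar f$,
$$\|d_i(u)\|_2^2=\nu\big(u^2-(Ku)^2\big)=\nu\big(\bar f(\bar f+2Ku)\big)=\nu(\bar f^2)+2\sum_{k\ge1}\nu(\bar f\,K^k\bar f)=\sigma^2 .$$
The series converges absolutely by Lemma 4(c). This proves the first assertion of the theorem.

### The clock

Below we choose functions $u_j$ with $N_4(u_j)<\infty$. Apply Proposition 3 to $e_i=d_i(u_j)$, $i\in I_j$, and put
$$v_j=K(u_j^2)-(Ku_j)^2,\qquad w_j=Gv_j .$$
By Lemma 4(b) and (c), both $N_2(v_j)$ and $N_2(w_j)$ are at most $CN_4(u_j)^2$.

For $i\in I_j$ we have $\mathbb E(\tau_i\mid\mathcal H_{i-1})=v_j(Y_i)$ and $s_i^2=\nu(v_j)$. Applying (6) to $v_j$ gives
$$\tau_i-s_i^2=D_i+w_j(Y_i)-w_j(Y_{i+1}),\qquad D_i:=\tau_i-v_j(Y_i)+d_i(w_j).\tag{9}$$
The $D_i$ are martingale differences for $(\mathcal H_i)$. Since $\|\tau_i\|_2\le C\|u_j\|_4^2$, Lemma 4(a) gives
$$\|D_i\|_2+\|w_j\|_2\le CN_4(u_j)^2\qquad(i\in I_j).\tag{10}$$

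### The case $2<p<4$

Set
$$c_j=(2^j/j^2)^{1/p},\qquad h_j=jc_j^2,\qquad R_j=jc_j=2^{j/p}j^{1-2/p}.$$
Then $2^j/h_j^2=c_j^{p-4}$ and $2^j/R_j^2=c_j^{p-2}$. Let $u_j$ be the function given by Lemma 4(d) for $g=u$ and $c=c_j$.

Because $c_{j+1}/c_j\to2^{1/p}>1$, we have
$$\sum_{j:\,c_j\ge t}c_j^{p-4}\le Ct^{p-4},\qquad\sum_{j:\,c_j\le2t}c_j^{p-2}\le Ct^{p-2}.$$
Lemma 4(a) and (d) and Fubini's theorem therefore give
$$\sum_j\frac{2^j}{h_j^2}N_4(u_j)^4+\sum_j\frac{2^j}{R_j^2}\|u-u_j\|_2^2\le C\int_0^\infty t^{p-2}\delta(t,u)\,dt<\infty.\tag{11}$$

For $i\in I_j$, write
$$d_i(u)-\sigma\zeta_i=d_i(u-u_j)+(s_i-\sigma)\zeta_i+(e_i-s_i\zeta_i).$$
Note that $|s_i-\sigma|\le\|d_i(u-u_j)\|_2\le2\|u-u_j\|_2$. Each of the first two terms is a martingale difference sequence for its own filtration. By (3), its seminorm $[\,\cdot\,]_j$ has second moment at most $C2^j\|u-u_j\|_2^2$. By (11), that seminorm is $o(R_j)$ a.s.

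For the third term, use (9), (10) and (3), and bound the maximum of the $w_j(Y_i)^2$ by their sum. This gives
$$\mathbb E\,[\tau-s^2]_j^2\le C\,2^jN_4(u_j)^4 .$$
By (11), $[\tau-s^2]_j=o(h_j)$ a.s. The $s_i$ are bounded and $h_j\to\infty$, so $\ell_j=O(j)$. Proposition 3(ii) now gives $[e-s\zeta]_j=o(\sqrt{jh_j})=o(R_j)$. Together with (8), this proves (5).

### The case $p=4$

Take $u_j=u$ for all $j$. Then $s_i=\sigma$, and $w_j=w\in L^2$ does not depend on $j$. In (4), $\mu_i$ is a fixed function of $Y_i$, so $\Psi_i$ does not depend on $i$. It follows that
$$\kappa_i=D_i^2+\mathbb E(D_i^2\mid\mathcal H_{i-1})$$
is a fixed integrable function of $(Y_i,Y_{i+1},U_i)$. Birkhoff's theorem, in the chosen time direction, gives $\sum_{i\in I_j}\kappa_i=O(2^j)$ a.s.

For all real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$. This follows from $x-x^2/2\le\log(1+x)$ when $x\ge0$, and from $e^x\le1+x+x^2/2$ when $x\le0$. Hence, for real $\lambda$,
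$$\mathbb E\big(e^{\lambda D_i-\lambda^2\kappa_i/2}\mid\mathcal H_{i-1}\big)\le1.$$
The products of these exponentials, taken from the left end of $I_j$, form a positive supermartingale starting at $1$. It exceeds $j^2$ with probability at most $j^{-2}$. Take $\lambda=\pm(2^{-j}\log j)^{1/2}$. By Borel–Cantelli, almost surely for large $j$,
$$[D]_j\le|\lambda|\sum_{i\in I_j}\kappa_i+\frac{4\log j}{|\lambda|}=O(h_j),\qquad h_j:=\sqrt{2^j\log(j+1)}.$$

By (9), and (7) applied to $w$, we get $[\tau-s^2]_j=O(h_j)$ a.s. Again $\ell_j=O(j)$, so Proposition 3(ii) gives $[d(u)-\sigma\zeta]_j=O(\sqrt{jh_j})$. Together with (8), this proves (5), and hence Theorem 1. ∎

**Remark.** Monotonicity was used only to show that $N_p(f)<\infty$, so Theorem 1 holds for every such $f$. Likewise, $BV$ can be replaced by any normed algebra that contains the constants and satisfies $\|g\|_\infty\le\|g\|$, $\|g^2\|\le\|g\|^2$ and (1).

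## 5. Proof of Theorem 2

Put $e_{-n}=X_n$ and $\mathcal F_i=\mathcal G_{\max(-i,1)}$. Let
$$A_1=\{n:\sigma_n^2<2\},\qquad A_j=\{n:2^{j-1}\le\sigma_n^2<2^j\}\quad(j\ge2),$$
and apply Proposition 3 with $I_j=-A_j$. Then $V_j\le2^j$. Set $Z_n=s_{-n}\zeta_{-n}$.

Empty blocks contribute nothing, and the first block contributes $O(1)=o(b_n)$. For the remaining blocks, put $h_j=\max_{n\in A_j}a_n$.

Let $\xi_i=\tau_i-\mathbb E(\tau_i\mid\mathcal H_{i-1})$. By (3) and Proposition 3(i),
$$\sum_jh_j^{-r}\,\mathbb E[\xi]_j^r\le C\sum_na_n^{-r}\,\mathbb E|X_n|^{2r}<\infty,$$
so $[\xi]_j=o(h_j)$ a.s. The hypothesis on conditional variances gives $[\tau-\xi-s^2]_j=o(h_j)$ a.s. By Proposition 3(ii),
$$[e-s\zeta]_j=\varepsilon_j\Big(h_j\log\big(j(1+2^j/h_j)\big)\Big)^{1/2},\qquad\text{where }\varepsilon_j\to0\text{ a.s.}$$

Now let $n\in A_k$ and $2\le j\le k$. The monotonicity of $a_n/\sigma_n$ and of $a_n/\sigma_n^2$ gives, for large $n$,
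$$h_j\le2\cdot2^{(j-k)/2}a_n,\qquad \frac{2^j}{h_j}\le\frac{2\sigma_n^2}{a_n},\qquad\log k\le C+\log\log a_n.$$
Therefore
$$\max_{m\le n}\Big|\sum_{i=1}^m(X_i-Z_i)\Big|\le\sum_{j\le k}[e-s\zeta]_j\le O(1)+Cb_n\sum_{2\le j\le k}\varepsilon_j2^{(j-k)/4}=o(b_n)\quad\text{a.s.}\qquad∎$$
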